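\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3cm,right=3cm,top=3.5cm,bottom=3cm]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{{\mathbb{T}^N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\Ah}{\mathcal{A}_h}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[Degenerate parabolic-hyperbolic SPDE by weak compactness]
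{Well-posedness for quasilinear degenerate parabolic-hyperbolic SPDE by weak compactness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the $L^1$ well-posedness theorem of Gess and Hofmanov\'a
for degenerate parabolic-hyperbolic equations with multiplicative noise. The chain
rule and the dissipation bound in the definition of a kinetic solution turn out to
be equivalent to an inequality which is linear in the kinetic function and the
kinetic measure. A solution can therefore be built as a weak limit of one explicit
approximation with Lipschitz coefficients. A single doubling estimate identifies the
limit and gives the $L^1$-contraction. The non-degeneracy and H\"older hypotheses
of the original theorem are not needed.
\end{abstract}

\subjclass[2020]{60H15, 35R60, 35K65}
\keywords{degenerate parabolic SPDE, kinetic solution, generalized kinetic
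solution, transport-collapse}
\maketitle

\section{Introduction}

This paper is about the Cauchy problem
\begin{equation}\label{eq}
\begin{split}
\mathrm{d}u+\diver(B(u))\dd t&=\diver(A(u)\nabla u)\dd t+g(x,u)\cdot\mathrm{d}W,
\qquad x\in\T,\ t\in(0,T),\\
u(0)&=u_0,
\end{split}
\end{equation}
with integrable initial data. Here $B\in C^2(\R;\R^N)$, the matrix
$A\in C^1(\R;\R^{N\times N})$ is symmetric and positive semidefinite, $g$ is
Lipschitz, and $W$ is a cylindrical Wiener process. The growth of $A$ and $B$ is
arbitrary. Stochastic conservation laws and stochastic porous media equations are
special cases.

Gess and Hofmanov\'a \cite[Theorem 1.1]{GH} proved uniqueness and a comparison
principle for kinetic solutions when $\sigma=A^{1/2}$ is locally H\"older continuous
with exponent larger than $1/2$. They proved existence when, in addition, the symbol
of the equation is non-degenerate. We prove their theorem, for their notion of
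solution, without these two hypotheses. The setting is described in
Section~\ref{sec:prelim}.

\begin{thm}\label{thm:main}
For every $\F_0$-measurable $u_0\in L^1(\Omega;L^1(\T))$, problem \eqref{eq} has
exactly one kinetic solution $u$. It has a representative with paths in
$C([0,T];L^1(\T))$, and for all $p,q\in[1,\infty)$
\begin{equation}\label{eq:moments}
\E\esssup_{t\in[0,T]}\|u(t)\|_{L^p}^{pq}\le C\big(1+\E\|u_0\|_{L^p}^{pq}\big),
\end{equation}
where $C$ depends only on $p,q,T,N$ and $g$. The continuous representatives of two
solutions with data $u_{1,0}$ and $u_{2,0}$ satisfy
\begin{equation}\label{eq:contraction}
\sup_{t\in[0,T]}\E\|(u_1(t)-u_2(t))^+\|_{L^1}\le\E\|(u_{1,0}-u_{2,0})^+\|_{L^1}.
\end{equation}
\end{thm}

When $A=0$, Debussche and Vovelle \cite{DV} have a short route to existence, in the
spirit of DiPerna's measure-valued solutions \cite{DP}. One takes a weak limit $f$ of
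the functions $\ind_{u_n>\xi}$ attached to approximate solutions, and the uniqueness
estimate then forces $f$ to be an indicator function. For anisotropic diffusion this
route has been considered unavailable, see \cite{DHV,KN} and \cite[Section 4.2]{GH}.
The reason is that the definition of a solution includes a nonlinear chain rule, and
a lower bound on the kinetic measure $m$ which is quadratic in
$\diver\int_0^u\sigma$.

Our main observation is that these two conditions together are equivalent to
\begin{equation}\label{eq:key}
m-2z\cdot\diver(\sigma f)-|z|^2\partial_\xi f\ \ge\ 0
\qquad\text{for all }z\in\R^N,
\end{equation}
where $f=\ind_{u>\xi}$. For smooth $u$ the left side is
$|\sigma(u)\nabla u-z|^2\delta_{u=\xi}$. Inequality \eqref{eq:key} is linear in
$(f,m)$, so it survives weak limits. It is also all that the uniqueness argument uses
of the two conditions. Since no compactness or gradient bound is needed any more, we
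may approximate \eqref{eq} by an equation whose drift is a Lipschitz map on $L^1$,
and solve that by Picard iteration. Finally, one Gronwall estimate, applied to a
suitable family of convex functions, gives the moment bounds, the uniform
integrability and the decay of $m$.

The earlier existence proofs for anisotropic diffusion that we know establish strong
convergence of approximations which are themselves solutions of nonlinear PDE.
Debussche, Hofmanov\'a and Vovelle \cite{DHV} use several layers of regularization,
Skorokhod's theorem and the Gy\"ongy--Krylov argument. The proof in \cite{GH} builds
on theirs and adds a stochastic averaging lemma and a Cauchy estimate. Kobayasi and
Noboriguchi \cite{KN} use a time splitting on top of the deterministic theory of Chen
and Perthame \cite{CPe}, for bounded $\sigma$. Chen and Pang \cite{CPa} use viscous
approximations with fractional $BV$ and continuous dependence estimates, for
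coefficients of polynomial growth and noise independent of $x$. Non-degeneracy is not
assumed in \cite{DHV,KN,CPa}, but these papers restrict the growth of the
coefficients. The proof below uses none of these tools and quotes no result on SPDE
or conservation laws. The regularity theorem of \cite{GH} is a separate result, which
we neither use nor reprove.

Several ingredients are borrowed. The doubling computation is that of
\cite{CPe,DV,DHV}, arranged through mollification as in Perthame \cite{P}. The cutoff
in $\xi$ and the decay condition on $m$ come from \cite{GH}. For $A=0$,
right-continuous generalized solutions and their continuity in time are studied by
Dotti and Vovelle \cite{DoV}. For isotropic diffusion, where the chain rule is
automatic, Young measures were used by Bauzet, Vallet and Wittbold \cite{BVW}. The
duality behind \eqref{eq:key} is the one used for $|J|^2/\nu$ by Benamou and Brenier
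\cite{BB}. The approximation is a diffusive, continuous-time version of the
transport-collapse operator of Brenier \cite{Br} and Giga and Miyakawa \cite{GM}; see
\cite{Ko,H} for related constructions. To our knowledge, the new points are the use
of \eqref{eq:key} to define generalized solutions and its verification for this
approximation in Lemma~\ref{lem:scheme}.

Section~\ref{sec:prelim} contains the definitions and the equivalence with
\eqref{eq:key}. Uniqueness and existence are proved in Section~\ref{sec:wp}. The
appendix serves only to remove the H\"older hypothesis.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

We write $\langle f,\varphi\rangle=\int_{\T\times\R}f\varphi$, $\bar f=1-f$, and
$\mu(\varphi)$ for the integral of $\varphi$ against a measure $\mu$. The operators
$\nabla$, $\diver$ and $D^2$ act in $x$. Put
\[
Q=[0,T]\times\T\times\R,\qquad Q^\circ=(0,T)\times\T\times\R,\qquad
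\Gamma_R=Q\cap\{R\le|\xi|\le2R\},
\]
and $w(\xi)=(1+\xi^2)^{1/2}$. Fix an even $K\in C_c^\infty((-\frac74,\frac74))$ which
equals $1$ on $[-\frac54,\frac54]$ and is nonincreasing on $\R_+$. Set
$K_R=K(\cdot/R)$.

Let $\DD$ be the set of $f\in L^\infty(\T\times\R)$ with $0\le f\le1$ and
$\partial_\xi f\le0$. It is convex and weak-$*$ compact. To $f\in\DD$ we attach the
nonnegative measure $\nu=-\partial_\xi f$. Its $x$-marginal is at most Lebesgue
measure, and
\begin{equation}\label{eq:nu}
\nu(\varphi)=\langle f,\partial_\xi\varphi\rangle
\qquad\text{for Lipschitz $\varphi$ with compact support.}
\end{equation}
If $f-\ind_{0>\xi}$ is integrable, its $L^1$ norm is $\nu(|\xi|)$. If
$f=\ind_{v>\xi}$, then $\nu(\varphi)=\int_\T\varphi(x,v(x))\dd x$. When $f$ depends
on time we write $\nu_t=-\partial_\xi f(t)$, and $\nu$ is the measure $\nu_t\dd t$
on $Q$.

\subsection{Setting}

The filtration of $(\Omega,\F,(\F_t),\PP)$ is complete and right-continuous, and
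$W=(\beta_k)_{k\ge1}$ is a sequence of independent $(\F_t)$-Brownian motions. The map
$g=(g_k):\T\times\R\to\ell^2$ is Lipschitz, which is implied by the assumptions of
\cite{GH}. We write $g\cdot\mathrm{d}W=\sum_kg_k\dd\beta_k$ and
$G=|g|_{\ell^2}\le Cw$. Initial data are $\F_0$-measurable and belong to
$L^1(\Omega;L^1(\T))$. With $b=B'$, let
\[
\LL=b(\xi)\cdot\nabla+A(\xi):D^2,\qquad \LL^*=-b(\xi)\cdot\nabla+A(\xi):D^2 .
\]
About $\sigma=A^{1/2}$ we use only that it is continuous and that, for every $R$,
\begin{equation}\label{eq:sigma}
\omega_R(\delta):=\sup_{|r|\le2\delta}\int_{-2R}^{2R}
|\sigma(\xi+r)-\sigma(\xi)|^2\dd\xi=o(\delta)\qquad\text{as }\delta\to0.
\end{equation}
This is obvious under the H\"older hypothesis of \cite{GH}. By
Lemma~\ref{lem:sqrt}, it holds for every $A\in C^1$.

By the Burkholder--Davis--Gundy (BDG) inequality, stochastic integration is a bounded
linear map from the predictable elements of $L^1(\Omega;L^2(0,T;\ell^2))$ into
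$L^1(\Omega;C[0,T])$. It therefore commutes with Bochner integrals. This justifies
every exchange of $\mathrm{d}W$ with $\mathrm{d}x\dd\xi$ below.

\subsection{Kinetic solutions}

The next two definitions are those of \cite{GH}.

\begin{defin}[Kinetic measure]\label{def:measure}
A random nonnegative Radon measure $m$ on $Q$ is a kinetic measure if
\begin{enumerate}
\item[(i)] $t\mapsto m(\ind_{[0,t]}\psi)$ is predictable for each
$\psi\in C_c([0,T)\times\T\times\R)$;
\item[(ii)] $R^{-1}\E\,m(\Gamma_R)\to0$ as $R=2^\ell\to\infty$.
\end{enumerate}
\end{defin}

\begin{defin}[Kinetic solution]\label{def:sol}
Let $u\in L^1(\Omega\times[0,T];L^1(\T))$ be predictable. Put $f=\ind_{u>\xi}$,
$f_0=\ind_{u_0>\xi}$ and $V_\phi=\diver\int_0^u\phi(\zeta)\sigma(\zeta)\dd\zeta$.
Then $u$ is a kinetic solution of \eqref{eq} if there is a kinetic measure $m$ with
the following properties, where $\phi,\phi_1,\phi_2\in C_c^\infty(\R)$ and
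$\theta\in C^\infty([0,T]\times\T)$ are arbitrary nonnegative functions.
\begin{enumerate}
\item[(i)] $V_\phi\in L^2(\Omega\times[0,T]\times\T)$.
\item[(ii)] $V_{\phi_1\phi_2}=\phi_1(u)V_{\phi_2}$.
\item[(iii)] $m(\theta\phi)\ge\int_0^T\!\int_\T\theta\,|V_{\sqrt\phi}|^2\dd x\dd t$
almost surely.
\item[(iv)] For each $\varphi\in C_c^\infty([0,T)\times\T\times\R)$, almost surely,
\begin{equation}\label{eq:kin}
\int_0^T\langle f,\partial_t\varphi+\LL\varphi\rangle\dd t
+\langle f_0,\varphi(0)\rangle+\int_0^T\nu_t(g\varphi)\cdot\mathrm{d}W
+\tfrac12\nu(G^2\partial_\xi\varphi)=m(\partial_\xi\varphi).
\end{equation}
\end{enumerate}
\end{defin}

We now allow $f$ to be any element of $\DD$ and replace (i)--(iii) by
\eqref{eq:key}.

\begin{defin}[Generalized solution]\label{def:gen}
Let $f$ be a predictable $\DD$-valued process with
$\E\int_0^T\|f-\ind_{0>\xi}\|_{L^1}\dd t<\infty$. Let $m$ be as in
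Definition~\ref{def:measure}, with ``adapted'' in place of ``predictable''. The pair
$(f,m)$ is a generalized solution with datum $u_0$ if \eqref{eq:kin} holds with
$f_0=\ind_{u_0>\xi}$ and if, almost surely,
\begin{equation}\label{eq:diss}
m(\psi)+2\int_0^T\langle f,\sigma z\cdot\nabla\psi\rangle\dd t+|z|^2\nu(\psi)\ge0
\qquad\text{for all }z\in\R^N,\ 0\le\psi\in C_c^\infty(Q^\circ).
\end{equation}
\end{defin}

By separability it is enough to check \eqref{eq:diss} almost surely for each fixed
$z$ and $\psi$. We may and do assume that $m$ has no mass on $\{t=T\}$, because
removing that mass preserves all the conditions. We shall twice use the following
fact about $a\in\R$, $j\in\R^N$ and $c\ge0$:
\begin{equation}\label{eq:disc}
a-2z\cdot j+|z|^2c\ge0\ \text{ for all }z\in\mathbb{Q}^N
\quad\Longrightarrow\quad |j|^2\le ac .
\end{equation}

\begin{lemma}\label{lem:equiv}
Every kinetic solution $u$, with its measure $m$, gives a generalized solution
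$(\ind_{u>\xi},m)$. Conversely, let $(\ind_{u>\xi},m)$ be a generalized solution in
which $m$ is a kinetic measure and $\E m$ is finite on compact sets. Then $u$ is a
kinetic solution.
\end{lemma}

\begin{proof}
Let $f=\ind_{u>\xi}$ and let $J=\diver(\sigma f)$, a distribution on $Q^\circ$. Then
\eqref{eq:diss} reads $m-2z\cdot J+|z|^2\nu\ge0$. Testing $J$ with products
$\theta(t,x)\phi(\xi)$ shows that, for a function $V(t,x)$, the identity $J=V\nu$
means that $V_\phi=\phi(u)V$ for all $\phi\in C_c^\infty(\R)$.

Let $u$ be a kinetic solution. Define $V=V_{K_n}$ on $\{n-1\le|u|<n\}$. By (ii),
\[
K_n(u)V_\phi=V_{K_n\phi}=\phi(u)V_{K_n},
\]
so $V_\phi=\phi(u)V$ for $\phi\ge0$, and then for all $\phi$ by linearity. Thus
$J=V\nu$. Condition (iii), applied to $\phi^2$, gives $m\ge|V|^2\nu$. Hence
$m-2z\cdot J+|z|^2\nu\ge|V-z|^2\nu\ge0$.

Conversely, \eqref{eq:diss} implies that $J$ is a Radon measure on $Q^\circ$. Apply
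\eqref{eq:disc} to the densities of $m$, $J$ and $\nu$ with respect to $m+|J|+\nu$.
This gives $J=V\nu$ with $|V|^2\nu\le m$. As $\nu$ lives on the graph of $u$, we may
regard $V$ as a function of $(t,x)$. So $V_\phi=\phi(u)V$, first for smooth $\phi$
and then, by uniform approximation, for all $\phi\in C_c(\R)$. This gives (ii) and
(iii), and also $\|V_\phi\|_{L^2_{t,x}}^2\le m(\phi^2)$. Since $V_\phi$ is weakly
measurable in $\omega$, hence measurable, (i) follows.
\end{proof}

\section{Well-posedness}\label{sec:wp}

The comparison principle for generalized solutions is Theorem~\ref{thm:comp}. We
construct a generalized solution in Subsection~\ref{sec:ex} and conclude there.

\subsection{Uniqueness}

We first choose a representative that is defined at every time.

\begin{prop}\label{prop:cadlag}
Let $(f,m)$ be a generalized solution. Then $f$ has an adapted representative with
weak-$*$ c\`adl\`ag paths in $\DD$ such that, for each
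$\varphi\in C_c^\infty(\T\times\R)$, almost surely for all $t\in[0,T]$,
\begin{equation}\label{eq:path}
\langle f(t),\varphi\rangle=\langle f_0,\varphi\rangle
+\int_0^t\Big(\langle f,\LL\varphi\rangle
+\tfrac12\nu_s(G^2\partial_\xi\varphi)\Big)\dd s
+\int_0^t\nu_s(g\varphi)\cdot\mathrm{d}W-m(\ind_{[0,t]}\partial_\xi\varphi).
\end{equation}
\end{prop}

\begin{proof}
The right side $X_t(\varphi)$ is adapted, c\`adl\`ag, and continuous at $T$. Testing
\eqref{eq:kin} with $\theta(t)\varphi$ gives
$\int_0^T\theta'\,(\langle f,\varphi\rangle-X_t(\varphi))\dd t=0$ for
$\theta\in C_c^\infty([0,T))$. So \eqref{eq:path} holds for almost every $t$.

Choose test functions $\varphi_j$ that are dense in $L^1(\T\times\R)$. The map
$f\mapsto(\langle f,\varphi_j\rangle)_j$ is a homeomorphism of $\DD$ onto a compact
subset of $\R^{\mathbb N}$. The path $(X_t(\varphi_j))_j$ lies in this subset for
almost every $t$, hence for every $t$. Its preimage is the representative. For any
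$\varphi$, the two sides of \eqref{eq:path} are now c\`adl\`ag, continuous at $T$ and
equal almost everywhere, so they coincide.
\end{proof}

We use this representative from now on and set $f(0-)=f_0$.

Let $\eta(x,\xi)=\varrho_\eps(x)\kappa_\delta(\xi)$ be a product of standard
mollifiers supported in $|x|\le\eps$ and $|\xi|\le\delta$. For a function, measure or
distribution $\mu$, write $[\mu]=\eta*\mu$ for the convolution in $(x,\xi)$. Thus,
for fixed $(x,\xi)$, $[m](\mathrm{d}t)$ is a measure on $[0,T]$.

\begin{prop}[Doubling of variables]\label{prop:doubling}
Let $(f_1,m_1)$ and $(f_2,m_2)$ be generalized solutions, let $R\ge4$ and
$\eps,\delta\in(0,1]$, and put $Y_t=\langle[f_1(t)]\,[\bar f_2(t)],K_R\rangle$. There
is a continuous martingale $M$ with $M_0=0$ such that, almost surely for all $t$,
\begin{equation}\label{eq:doubling}
Y_t\le Y_{0-}+M_t+C_R\Big(\frac\delta\eps+\frac{\omega_R(\delta)}{\eps^2}\Big)
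+C\Big(\frac{\eps^2}\delta+\delta\Big)+\Lambda_R .
\end{equation}
Here $C$ and $C_R$ are deterministic, and $\Lambda_R\ge0$ is a random variable with
$\E\Lambda_R\to0$ as $R=2^\ell\to\infty$. None of the three depends on $t$, $\eps$ or
$\delta$, and $C$ does not depend on $R$.
\end{prop}

\begin{proof}
Put $F_i=[f_i]$, $J_i=\diver[\sigma f_i]$ and $q_i=m_i-\frac12G^2\nu_i$. Then
$\partial_\xi F_i=-[\nu_i]$ and, by \eqref{eq:path}, for each $(x,\xi)$,
\[
\mathrm{d}F_i=[\LL^*f_i]\dd t+\partial_\xi[q_i](\mathrm{d}t)
+[g\nu_i]\cdot\mathrm{d}W .
\]
A superscript $-$ denotes a left limit in time. Since the martingale parts are
continuous, It\^o's product rule reads
\[
\mathrm{d}(F_1\bar F_2)=\bar F_2\dd F_1-F_1^-\dd F_2-[g\nu_1]\cdot[g\nu_2]\dd t .
\]
Integrate it against $K_R\dd x\dd\xi$, and integrate by parts in $\xi$ in the terms
containing $q_i$. The stochastic integral $M$ has a bounded integrand. Adding and
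subtracting $2J_1\cdot J_2$, and using $\LL^*\bar f_2=-\LL^*f_2$, we obtain
$Y_t=Y_{0-}+M_t+I_1+I_2+I_3+I_4$, where
\begin{align*}
I_1&=\int K_R\big(\bar F_2[\LL^*f_1]+F_1[\LL^*\bar f_2]-2J_1\cdot J_2\big)\dd s,\\
I_2&=\int K_R\big(2J_1\cdot J_2\dd s-[\nu_2][m_1](\mathrm{d}s)
-[\nu_1^-][m_2](\mathrm{d}s)\big),\\
I_3&=\tfrac12\int K_R\big([\nu_2][G^2\nu_1]+[\nu_1][G^2\nu_2]
-2[g\nu_1]\cdot[g\nu_2]\big)\dd s,\\
I_4&=\int K_R'\big(F_1^-[q_2](\mathrm{d}s)-\bar F_2[q_1](\mathrm{d}s)\big).
\end{align*}
All integrals extend over $s\in[0,t]$ and $(x,\xi)\in\T\times\R$.

\emph{Estimate of $I_1$.} Let $p_1=\varrho_\eps*f_1(s,\cdot,\zeta_1)$ and
$p_2=\varrho_\eps*\bar f_2(s,\cdot,\zeta_2)$. Let $b_i,\sigma_i,\LL_i^*$ denote
$b,\sigma,\LL^*$ frozen at $\zeta_i$. Since $J_2=-\diver[\sigma\bar f_2]$, the
$x$-integral of the bracket in $I_1$ is the average, against
$\kappa_\delta(\xi-\zeta_1)\kappa_\delta(\xi-\zeta_2)\dd\zeta_1\dd\zeta_2$, of
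\[
\int_\T\big(p_2\LL_1^*p_1+p_1\LL_2^*p_2
+2\sigma_1\nabla p_1\cdot\sigma_2\nabla p_2\big)\dd x
=\int_\T p_2\big((b_2-b_1)\cdot\nabla p_1+(\sigma_1-\sigma_2)^2:D^2p_1\big)\dd x .
\]
Here we integrated by parts and used the symmetry of $D^2p_1$. The right side is at
most $C(\eps^{-1}|b_1-b_2|+\eps^{-2}|\sigma_1-\sigma_2|^2)$. Only $|\zeta_i|\le2R$
contribute, and integrating the two mollifiers over $\xi$ gives a probability density
in $\zeta_2-\zeta_1$ supported in $[-2\delta,2\delta]$. Hence
$I_1\le C_R(\delta/\eps+\omega_R(\delta)/\eps^2)$.

\emph{Estimate of $I_2$.} Fix $(x,\xi)$ and test \eqref{eq:diss} with
$\theta(s)\eta(x-\cdot,\xi-\cdot)$. This gives
$[m_i](\mathrm{d}s)\ge(2z\cdot J_i-|z|^2[\nu_i])\dd s$ for all $z$. Let $a_i$ be the
density of the absolutely continuous part of $[m_i](\mathrm{d}s)$. By
\eqref{eq:disc}, $|J_i|^2\le a_i[\nu_i]$ for almost every $s$, and so
\[
2J_1\cdot J_2\le2\big(a_1[\nu_2]\,a_2[\nu_1]\big)^{1/2}\le[\nu_2]a_1+[\nu_1]a_2 .
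\]
The singular parts contribute nonpositive terms. Thus $I_2\le0$.

\emph{Estimate of $I_3$.} At the point $e=(x,\xi)$ the bracket equals
\[
\iint\eta(e-e_1)\eta(e-e_2)\,|g(e_1)-g(e_2)|_{\ell^2}^2\,
\nu_{1,s}(\mathrm{d}e_1)\,\nu_{2,s}(\mathrm{d}e_2)
\le C(\eps^2+\delta^2)[\nu_1][\nu_2].
\]
Since $[\nu_2]\le C/\delta$ and $\int[\nu_1]\dd x\dd\xi\le C$, we get
$I_3\le C(\eps^2/\delta+\delta)$.

\emph{Estimate of $I_4$.} We have $|K_R'|\le C/R$, and the $\delta$-neighbourhood of
the support of $K_R'$ lies in $\{R\le|\xi|\le2R\}$, where $G^2\le CR|\xi|$. Therefore
\[
I_4\le\Lambda_R:=C\sum_{i=1,2}\Big(R^{-1}m_i(\Gamma_R)
+\nu_i\big(|\xi|\ind_{|\xi|\ge R}\big)\Big).
\]
Its expectation tends to zero by Definition~\ref{def:measure}(ii) and because
$\E\nu_i(|\xi|)<\infty$.
\end{proof}

\begin{thm}[Comparison and reduction]\label{thm:comp}
Generalized solutions with data $u_{1,0}$ and $u_{2,0}$ satisfy
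\begin{equation}\label{eq:comp}
\E\langle f_1(t),\bar f_2(t)\rangle\le\E\|(u_{1,0}-u_{2,0})^+\|_{L^1},
\qquad t\in[0,T].
\end{equation}
If $(f,m)$ is a generalized solution, then almost surely $f$ is weak-$*$ continuous,
and $f(t)=\ind_{u(t)>\xi}$ for all $t$, with $u(t):\T\to[-\infty,\infty]$. Moreover,
$m$ is a kinetic measure.
\end{thm}

\begin{proof}
\emph{Step 1: comparison.} Call the right side of \eqref{eq:comp} $E_0$. In
Proposition~\ref{prop:doubling} take $R=2^n$ and $\eps^2=\delta/n$. For fixed $n$, as
$\delta\to0$, the term containing $C_R$ tends to zero by \eqref{eq:sigma}, and
$\E Y_{0-}\to\E\langle f_{1,0}\bar f_{2,0},K_R\rangle\le E_0$. Choose
$\delta=\delta_n\le1/n$ so that this term is at most $1/n$ and
$\E Y_{0-}\le E_0+1/n$. Denote the resulting process by $Y^n$. By
\eqref{eq:doubling},
\begin{equation}\label{eq:stop}
\E Y^n_\tau\le E_0+o(1)\qquad
\text{as $n\to\infty$, uniformly over stopping times }\tau\le T.
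\end{equation}
Mollifications converge in $L^1_{\rm loc}$, so for every $t$
\begin{equation}\label{eq:lsc}
\langle f_1(t),\bar f_2(t)\rangle\le\liminf_nY^n_t,\qquad
\langle f_1(t-),\bar f_2(t-)\rangle\le\liminf_nY^n_{t-}.
\end{equation}
Fatou's lemma gives \eqref{eq:comp}.

\emph{Step 2: reduction.} Take $f_1=f_2=f$, so that $E_0=0$. For $\lambda>0$, use
\eqref{eq:stop} with $\tau=\inf\{t:Y_t^n>\lambda\}\wedge T$ to get
$\lambda\,\PP(\sup_tY^n_t>\lambda)\to0$. Along a subsequence, $\sup_tY_t^n\to0$
almost surely. By \eqref{eq:lsc}, almost surely $f(t)$ and $f(t-)$ take only the
values $0$ and $1$, for all $t$. As they are nonincreasing in $\xi$, both are of the
form $\ind_{v>\xi}$.

\emph{Step 3: absence of jumps.} By \eqref{eq:path} and separability, almost surely,
for all $t\in[0,T]$ and all $\varphi\in C_c^\infty(\T\times\R)$,
\begin{equation}\label{eq:jump}
\langle f(t)-f(t-),\varphi\rangle=-m(\ind_{\{t\}}\partial_\xi\varphi).
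\end{equation}
By Step 2, for each $x$ the function $f(t)-f(t-)$ does not change sign in $\xi$. Take
$\varphi=\theta(x)K_R(\xi)$ and the supremum over smooth $\theta$ with
$|\theta|\le1$. This gives
\[
\langle|f(t)-f(t-)|,K_R\rangle\le CR^{-1}m(\Gamma_R).
\]
The lower limit of the right side as $R=2^\ell\to\infty$ is almost surely zero, by
Fatou's lemma. Hence $f(t)=f(t-)$ for all $t$.

Now \eqref{eq:jump} shows that the $\xi$-marginal of $\ind_{\{t\}}m$ is $c\dd\xi$ for
some $c\ge0$. Since $2cR\le m(\Gamma_R)$, we have $c=0$. So the adapted processes
$m(\ind_{[0,t]}\psi)$ are continuous, hence predictable.
\end{proof}

\subsection{Existence}\label{sec:ex}

We approximate the drift by moving each level $\xi$ of the solution through one step
of a random walk with generator $\LL$, and then adding up the levels. The
coefficients and the data are neither truncated nor smoothed.

\subsubsection{The approximation}

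Let $\av$ denote the average over $y\in\{-\sqrt2,\sqrt2\}^N$. Thus $\av y=0$ and
$\av y\otimes y=2\,\mathrm{Id}$. Fix $h\in(0,1]$. For $v\in L^1(\T)$ and
$f=\ind_{v>\xi}$, put
\[
d_y(\xi)=h^2b(\xi)+h\sigma(\xi)y,\qquad f^y(x,\xi)=f(x-d_y(\xi),\xi),\qquad
\Ah v=h^{-2}\av\int_\R(f^y-f)\dd\xi .
\]
For each $\xi$, translation by $d_y(\xi)$ preserves Lebesgue measure on $\T$ and
leaves $\ind_{0>\xi}$ unchanged. Hence $f^y-f$ is integrable, $\Ah0=0$ and, whatever
the growth of $b$ and $\sigma$,
\[
\|\Ah v-\Ah v'\|_{L^1}\le2h^{-2}\|v-v'\|_{L^1}.
\]
Consider the equation
\begin{equation}\label{eq:approx}
u_h(t,x)=u_0(x)+\int_0^t(\Ah u_h(s))(x)\dd s
+\int_0^tg(x,u_h(s,x))\cdot\mathrm{d}W .
\end{equation}
We solve it in the Banach space of measurable families, indexed by $x$, of continuous
adapted processes, with norm $\int_\T\E\sup_{t\le\tau}|v(t,x)|\dd x$. By the BDG
inequality for each $x$, the right side of \eqref{eq:approx} maps this space to
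itself with Lipschitz constant at most $2h^{-2}\tau+C\sqrt\tau$. It is a contraction
for small $\tau$. Repeating the step gives a solution $u_h$ on $[0,T]$.

For $v\in L^1(\T)$ and $\psi\in C_c(\T\times\R)$ define
\[
\mu_v(\psi)=h^{-2}\av\langle f^y-f,\Psi\rangle,\qquad
\Psi(x,\xi)=\int_{v(x)}^\xi\psi(x,\zeta)\dd\zeta .
\]
If $\psi\ge0$, both $f^y-f$ and $\Psi$ have the sign of $\xi-v(x)$. So $\mu_v$ is a
nonnegative Radon measure.

\begin{lemma}\label{lem:scheme}
Let $v\in L^1(\T)$, $f=\ind_{v>\xi}$ and $\nu=-\partial_\xi f$. Let $z\in\R^N$, and
let $\varphi,\psi\in C_c^\infty(\T\times\R)$ with $\psi\ge0$. Let $\Theta\in C^2(\R)$
be convex with $\Theta'$ bounded. Then
\begin{gather}
\int_\T\varphi(x,v)\,\Ah v\dd x+\mu_v(\partial_\xi\varphi)
=\langle f,\LL\varphi\rangle+O(h),\label{eq:cons}\\
\int_\T\Theta'(v)\,\Ah v\dd x+\mu_v(\Theta'')=0,\label{eq:entropy}\\
\mu_v(\psi)+2\langle f,\sigma z\cdot\nabla\psi\rangle+|z|^2\nu(\psi)\ge-Ch .
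\label{eq:hdiss}
\end{gather}
The constants do not depend on $v$ or $h$. They depend on $\varphi$ and $\psi$ only
through their supports and $C^3$ norms.
\end{lemma}

\begin{proof}
The function $\Psi$ attached to $\partial_\xi\varphi$ is
$\varphi(x,\xi)-\varphi(x,v(x))$. So the left side of \eqref{eq:cons} equals
\[
h^{-2}\av\langle f^y-f,\varphi\rangle
=h^{-2}\av\big\langle f,\ \varphi(x+d_y(\xi),\xi)-\varphi(x,\xi)\big\rangle ,
\]
and Taylor's formula gives \eqref{eq:cons}. The same computation with
$\varphi=\Theta'(\xi)$ gives \eqref{eq:entropy}, because $f^y-f$ has mean zero
in $x$.

For \eqref{eq:hdiss}, repeat the proof that $\mu_v\ge0$ with the level shifted by
$s=h\,z\cdot y$. Both $f^y-\ind_{v>\xi+s}$ and $\Psi(x,\xi+s)$ have the sign of
$\xi+s-v(x)$. Hence
\begin{align*}
0&\le\big\langle f^y-\ind_{v>\xi+s},\ \Psi(x,\xi+s)\big\rangle\\
&=\langle f^y-f,\Psi\rangle
+\Big\langle f^y-f,\int_0^s\psi(x,\xi+r)\dd r\Big\rangle
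+\int_\T\int_0^s\Psi(x,v(x)+r)\dd r\dd x\\
&=\langle f^y-f,\Psi\rangle+sh\,\langle f,\sigma y\cdot\nabla\psi\rangle
+\tfrac12s^2\nu(\psi)+O(h^3).
\end{align*}
In the middle term we moved the translation onto the test function, as above. Now
average over $y$, using $\av(sy)=2hz$ and $\av s^2=2h^2|z|^2$, and divide by $h^2$.
\end{proof}

Put $f_h=\ind_{u_h>\xi}$ and $m_h=\mu_{u_h(t)}\dd t$. Apply It\^o's formula to
$\int_{-\infty}^{u_h(t,x)}\varphi(t,x,\xi)\dd\xi$ for fixed $x$, integrate over $x$,
and use \eqref{eq:cons}. This shows that $(f_h,m_h)$ satisfies \eqref{eq:kin} up to
an error of at most $Ch$. By \eqref{eq:hdiss}, it also satisfies \eqref{eq:diss} up
to an error of at most $Ch$. In both cases $C$ is deterministic and depends on the
test function and on $z$.

\subsubsection{Moment bounds and decay of the kinetic measure}

Call $\Theta\in C^2(\R)$ \emph{$c$-admissible} if it is even, convex and positive,
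$\Theta'$ is bounded, and
\[
w|\Theta'|+w^2\Theta''\le c\,\Theta .
\]

\begin{lemma}\label{lem:apriori}
If $\Theta$ is $c$-admissible and $q\ge1$, then
\[
\E\Big[\sup_{t\le T}\Big(\int_\T\Theta(u_h(t))\dd x\Big)^q+m_h(\Theta'')^q
\,\Big|\,\F_0\Big]\le C\Big(\int_\T\Theta(u_0)\dd x\Big)^q ,
\]
where $C$ depends only on $c,q,T$ and $g$.
\end{lemma}

\begin{proof}
Let $Z_t=\int_\T\Theta(u_h(t))\dd x+m_h(\ind_{[0,t]}\Theta'')$. By It\^o's formula
and \eqref{eq:entropy},
\[
\mathrm{d}Z=\Big(\tfrac12\int_\T G^2(x,u_h)\Theta''(u_h)\dd x\Big)\dd t
+\Big(\int_\T\Theta'(u_h)g(x,u_h)\dd x\Big)\cdot\mathrm{d}W .
\]
As $G\le Cw$, both coefficients are bounded in norm by $CZ$. Stop $Z/Z_0$ when it
first reaches a large level, apply the BDG and Gronwall inequalities, and let the
level tend to infinity. This gives $\E[\sup_t(Z_t/Z_0)^q\,|\,\F_0]\le C$ for $q\ge2$.
Jensen's inequality covers $1\le q<2$.
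\end{proof}

We use two families of admissible functions. The first is
\[
\Theta_R=(R^2+w^2)^{1/2}-R,\qquad R\ge0,
\]
which includes $\Theta_0=w$. With $r=(R^2+w^2)^{1/2}$ we have $\Theta_R\ge w^2/(2r)$,
$|\Theta_R'|\le w/r$ and $0<\Theta_R''=(R^2+1)/r^3\le1/r$. So $\Theta_R$ is
$4$-admissible. Moreover, for $R\ge1$,
\begin{equation}\label{eq:thetaR}
(|\xi|-R)^+\le\Theta_R\le w,\qquad
\Theta_R''\ge\frac1{15R}\ \text{ on }[-2R,2R],\qquad
\Theta_R\downarrow0\ \text{ as }R\to\infty .
\end{equation}

The second family consists, for $p\ge1$ and $n\ge1$, of the even functions
$\Theta_{p,n}$ with $\Theta_{p,n}(0)=1$ and $\Theta_{p,n}''=K_n\,(w^p)''$. They equal
$w^p$ on $[-n,n]$ and increase to $w^p$ as $n\to\infty$. For $|\xi|\ge n$ we have
$|\Theta_{p,n}'|+w\Theta_{p,n}''\le C_pn^{p-1}$ and, by convexity,
$\Theta_{p,n}\ge\frac12n^{p-1}w$. So they are $c$-admissible with $c$ depending only
on $p$.

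\subsubsection{Passage to the limit}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Step 1: the weak limit.} Choose a sequence $(\psi_j)$ in $C_c(Q)$ which
contains, for each $k$, a uniformly dense subset of the functions supported in
$\{|\xi|\le k\}$. Let $Z_0=\int_\T w(u_0)\dd x$. By Lemma~\ref{lem:apriori} with
$\Theta=w$ and $q=2$, each $m_h(\psi_j)/Z_0$ is bounded in $L^2(\Omega)$ uniformly in
$h$. So, for suitable weights $c_j>0$, the family
\[
\Big(e^{-|\xi|}f_h,\ \big(c_j\,m_h(\psi_j)/Z_0\big)_j\Big)
\]
is bounded in the Hilbert space $L^2(\Omega\times Q)\times L^2(\Omega;\ell^2)$. By
weak compactness and Mazur's lemma, there are finite convex combinations
$(\tilde f_n,\tilde m_n)$ of the pairs $(f_h,m_h)$ with $h\le1/n$ for which the
corresponding vectors converge strongly.

Along a subsequence, $\tilde f_n\to f$ almost everywhere, and almost surely
$\tilde m_n(\psi_j)$ converges for every $j$. Hence $\tilde m_n$ converges vaguely,
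almost surely, to a nonnegative Radon measure $m$ on $Q$. The limit $f$ is
predictable and $\DD$-valued. If $\psi\in C_c(Q)$ vanishes after time $t$, then
$m(\psi)$ is $\F_t$-measurable. As the filtration is right-continuous, the processes
$m(\ind_{[0,t]}\psi)$ are adapted.

Conditions \eqref{eq:kin} and \eqref{eq:diss} are affine in $(f,m)$. So
$(\tilde f_n,\tilde m_n)$ satisfies them up to $O(1/n)$. By \eqref{eq:nu}, each term
containing $\nu$ is a pairing of $f$ with a fixed bounded function of compact support,
which is $\ell^2$-valued in the stochastic integral. Bounded convergence and It\^o's
isometry show that $(f,m)$ satisfies \eqref{eq:kin} and \eqref{eq:diss}.

\emph{Step 2: bounds.} For admissible $\Theta$ and $f\in\DD$ put
\[
H_\Theta(f)=|\T|\,\Theta(0)+\langle f-\ind_{0>\xi},\Theta'\rangle .
\]
This functional is affine, its integrand is nonnegative, and
$H_\Theta(\ind_{v>\xi})=\int_\T\Theta(v)\dd x$. By convexity of $r\mapsto r^q$ and
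Fatou's lemma, Lemma~\ref{lem:apriori} passes to the limit:
\begin{equation}\label{eq:limit}
\E\Big[\esssup_{t}H_\Theta(f(t))^q+m(\Theta'')^q\Big]
\le C\,\E\Big(\int_\T\Theta(u_0)\dd x\Big)^q .
\end{equation}
Take $q=1$. The choice $\Theta=w$ shows that
$\E\int_0^T\|f-\ind_{0>\xi}\|_{L^1}\dd t<\infty$ and that $\E m$ is finite on compact
sets. The choice $\Theta=\Theta_R$ gives, by \eqref{eq:thetaR} and dominated
convergence,
\begin{equation}\label{eq:tails}
\E\esssup_tH_{\Theta_R}(f(t))+R^{-1}\E\,m(\Gamma_R)
\le C\,\E\int_\T\Theta_R(u_0)\dd x\longrightarrow0\qquad(R\to\infty).
\end{equation}
Thus $(f,m)$ is a generalized solution.

By Theorem~\ref{thm:comp}, $m$ is a kinetic measure and $f=\ind_{u>\xi}$, where
$u=\int_\R(f-\ind_{0>\xi})\dd\xi$ is predictable and integrable. By
Lemma~\ref{lem:equiv}, $u$ is a kinetic solution. Taking $\Theta=\Theta_{p,n}$ in
\eqref{eq:limit} and letting $n\to\infty$ gives \eqref{eq:moments}.

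\emph{Step 3: continuity in time.} Take the representative of
Theorem~\ref{thm:comp}. Since $f$ takes only the values $0$ and $1$,
\[
|f(s)-f(t)|=(1-2f(t))\,(f(s)-f(t)).
\]
So weak-$*$ continuity of $f$ implies continuity in $L^1_{\rm loc}(\T\times\R)$.
Hence the truncations $u^R=\int_{-R}^R(f-\ind_{0>\xi})\dd\xi$ of $u$ have paths in
$C([0,T];L^1(\T))$. For $R'>R\ge1$, by \eqref{eq:thetaR},
\[
\sup_t\|u^{R'}(t)-u^R(t)\|_{L^1}=\esssup_t\|u^{R'}(t)-u^R(t)\|_{L^1}
\le\esssup_tH_{\Theta_R}(f(t)).
\]
The right side decreases in $R$, so by \eqref{eq:tails} it tends to zero almost
surely. Therefore $u^R\to u$ in $C([0,T];L^1(\T))$ almost surely.

\emph{Step 4: uniqueness.} By Lemma~\ref{lem:equiv}, inequality \eqref{eq:comp}
applies to any two kinetic solutions. Since
$\int_\R\ind_{a>\xi}(1-\ind_{a'>\xi})\dd\xi=(a-a')^+$, two solutions with the same
datum coincide. So every kinetic solution is the one constructed above, and
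\eqref{eq:comp} is \eqref{eq:contraction}.
\end{proof}

\begin{rem}
Condition \eqref{eq:sigma} also holds if $\sigma$ is continuous and locally of bounded
variation, because $\sigma(\cdot+r)-\sigma$ is then locally $o(1)$ in $L^\infty$ and
$O(|r|)$ in $L^1$. The proof therefore covers $A(\xi)=|\xi|^{\alpha-1}\mathrm{Id}$ for
every $\alpha>1$. For entropy solutions of the stochastic porous media equation, this
range was reached by Dareiotis, Gerencs\'er and Gess \cite{DGG}.
\end{rem}

\appendix

\section{Square roots of \texorpdfstring{$C^1$}{C1} matrices}

\begin{lemma}\label{lem:sqrt}
If $A\in C^1(\R;\R^{N\times N})$ is symmetric and positive semidefinite, then
$\sigma=A^{1/2}$ is continuous and satisfies \eqref{eq:sigma}.
\end{lemma}

\begin{proof}
Write $\sigma=\sigma(\xi)$, $\tilde\sigma=\sigma(\xi+r)$ and
$\Delta=\tilde\sigma-\sigma$. We first recall the classical bound
$|\Delta|^2\le C|A(\xi+r)-A(\xi)|$. If $\Delta e=\lambda e$ with $|e|=1$, then
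\[
e\cdot\big(A(\xi+r)-A(\xi)\big)e=\lambda\,e\cdot(\tilde\sigma+\sigma)e,\qquad
e\cdot(\tilde\sigma+\sigma)e\ge|\lambda| ,
\]
which proves it. Thus $|\Delta|^2\le C|r|$ locally uniformly. By dominated
convergence, it remains to show that $\Delta/\sqrt{|r|}\to0$ for each fixed $\xi$.

Let $X$ be a limit point of $\Delta/\sqrt{|r|}$ as $r\to0$. Dividing
$A(\xi+r)-A(\xi)=\sigma\Delta+\Delta\sigma+\Delta^2$ by $\sqrt{|r|}$ gives
$\sigma X+X\sigma=0$. In an orthonormal eigenbasis $(e_j)$ of $\sigma$, with
eigenvalues $s_j\ge0$, this says $(s_i+s_j)X_{ij}=0$. So $Xe_j=0$ if $s_j>0$. If
$s_j=0$, then $|\Delta e_j|^2=e_j\cdot A(\xi+r)e_j$ is a nonnegative $C^1$ function
of $r$ that vanishes at $r=0$. It is therefore $o(|r|)$, and again $Xe_j=0$. Hence
$X=0$.
\end{proof}

\end{document}
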